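\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Koszul Property\\ of Matrix Bialgebras of Type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix bialgebra and the two quantum planes of a Hecke operator are known to be Koszul when no $q$-integer vanishes. This is derived here from the Koszul complex of a polynomial ring by one change of basis. The Poincar\'e series of the bialgebra is computed under the same hypothesis.
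\end{abstract}

A Yang--Baxter operator $R$ with $(R+1)(R-q)=0$ defines three quadratic algebras: a symmetric algebra $S$, an exterior algebra $\Lambda$, and the matrix bialgebra $E$ of Faddeev, Reshetikhin, Takhtajan \cite{FRT} and Manin \cite{Man}, which coacts on the other two. They need not have the same size as their classical counterparts.

Suppose that $q\ne0$ and that no $q$-integer vanishes. Gurevich \cite{Gur} proved the exactness of the Koszul complexes of $S$ and $\Lambda$ using $q$-symmetrizers. Phung Ho Hai \cite{H1} proved that $E$ is Koszul too and, for transcendental $q$, expressed its Poincar\'e series through that of $S$. He uses Backelin's criterion \cite{Bac} to reduce the Koszul property to the distributivity of certain lattices. He then transfers distributivity, one simple module at a time, from the Drinfeld--Jimbo matrix, for which it follows from PBW bases and Priddy's theorem \cite{Pri}. In \cite{H2} he extended both results to quantum hom-spaces and removed the transcendence assumption.

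Skryabin \cite{S1,S2} later gave proofs that avoid Priddy's theorem and also cover a class of operators at roots of unity. They rest on a detailed study of modules induced from parabolic subalgebras, and the case of $E$ requires a further section of verifications.

In this note we prove the theorems of \cite{H1} by showing that each homogeneous part of the Koszul complex of $S$, $\Lambda$ or $E$ is a direct summand of a sum of copies of the augmented chain complex of a simplex. We keep from \cite{H1} the idea of passing to direct summands, but start from a free module over the Hecke algebra. There the substitution $w\ot x\mapsto T_w\ot xT_w^{-1}$ removes $q$ from the problem. This substitution is due to Kato \cite{Kat}, who used it to study duality for Hecke algebra modules; a related complex of bimodules appears in \cite{LS}. We know of no earlier use of it for the Koszul property.

The proof of the Koszul property needs only the standard basis of the Hecke algebra, its semisimplicity, and the classical Koszul complex. It uses no distributive lattices, standard quantum groups, parabolic induction or classification of simple modules. The computation of the Poincar\'e series also uses textbook facts on symmetric functions. No result of \cite{H1} is assumed. We do not treat Skryabin's cases at roots of unity.

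\section{Quadratic algebras and Hecke operators}

We fix a field $k$ and $q\in k$ such that
\begin{equation}\label{hyp}
q\ne0,\qquad [n]_q:=1+q+\dots+q^{n-1}\ne0\quad\text{for all }n\ge1 .
\end{equation}
This is the hypothesis of \cite{H1}, where $k$ is in addition algebraically closed of characteristic zero. All modules over Hecke algebras are finite dimensional.

\subsection{The Koszul complex}

Let $W$ be a finite dimensional space and let $A=T(W)/(\Rel A)$, where $\Rel A$ is a subspace of $W\ot W$. We write $P_A(t)=\sum_n\dim A_n\,t^n$. In $W^{\ot n}$ consider the subspaces
\begin{equation}\label{Ui}
U_i=W^{\ot i-1}\ot\Rel A\ot W^{\ot n-i-1},\qquad 1\le i<n,
\end{equation}
and let $B_n$ be their intersection, with $B_0=k$ and $B_1=W$. The part of degree $n$ of the Koszul complex of $A$ is
\begin{equation}\label{kos}
0\to B_n\ot A_0\to B_{n-1}\ot A_1\to\dots\to B_0\ot A_n\to0,
\end{equation}
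where the differential moves the last tensor factor of $B_p$ into $A$. The algebra $A$ is \emph{Koszul} if \eqref{kos} is exact for every $n\ge1$ \cite{Man}.

This complex can be written in terms of the $U_i$ alone. Call a space $M$ with subspaces $U_1,\dots,U_{n-1}$ a \emph{system}. Isomorphisms and direct sums of systems have the obvious meaning. For $0\le p\le n$ put
\[
I_p=\bigcap_{i<p}U_i,\qquad J_p=\sum_{i>p}U_i,\qquad K_p(M)=I_p/(I_p\cap J_p),
\]
an empty intersection being $M$ and an empty sum $0$. The identity of $M$ induces maps $K_p(M)\to K_{p-1}(M)$. They form a complex $K(M)$, because $I_p\subset U_{p-1}\subset J_{p-2}$ for $p\ge2$. For the system \eqref{Ui} we have
\[
I_p=B_p\ot W^{\ot n-p},\qquad J_p=W^{\ot p}\ot\ker(W^{\ot n-p}\to A_{n-p}),
\]
so $K(W^{\ot n})$ is the complex \eqref{kos}.

We call a system $M$ \emph{exact} if $K(M)$ is exact. Since $K(M\oplus M')=K(M)\oplus K(M')$, direct sums and direct summands of exact systems are exact.

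\subsection{Matrix bialgebras and hom-spaces}

A \emph{Hecke operator} on a finite dimensional space $V$ is an operator $R$ on $V\ot V$ with $R_1R_2R_1=R_2R_1R_2$ and $(R+1)(R-q)=0$. Here $R_i$ denotes $R$ acting on the factors $i,i+1$ of a tensor power. The algebras $S$, $\Lambda$ and $E$ are generated by $V$, $V$ and $V^*\ot V$ respectively, with
\[
\Rel S=\im(R-q),\quad \Rel\Lambda=\im(R+1),\quad \Rel E=\im(R^{*-1}\ot R-1).
\]

We treat the three together by means of the hom-space algebra of \cite{H2}. Let $\bar R$ be a second Hecke operator, on $\bar V$, with the same $q$. Put $W=\Hom(\bar V,V)$, so that $W^{\ot n}=\Hom(\bar V^{\ot n},V^{\ot n})$, and define $A=A(R,\bar R)$ by
\[
\Rel A=\{Rf-f\bar R\mid f\in W^{\ot2}\}.
\]
For $\bar V=k$ and $\bar R=q$ or $\bar R=-1$ this gives $S$ or $\Lambda$. For $\bar R=R$ it gives $E$, since $R^{*-1}\ot R$ acts on $\Hom(V^{\ot2},V^{\ot2})$ by $f\mapsto RfR^{-1}$.

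\subsection{The polynomial ring}

Let $v_i=(i,i+1)\in\Ss_n$. Denote by $C_n$ the system consisting of the group algebra $k\Ss_n$ and its subspaces $(v_i-1)k\Ss_n$.

\begin{lem}\label{classical}
The system $C_n$ is exact for $n\ge1$.
\end{lem}

\begin{proof}
Take $A=k[z_1,\dots,z_n]$. The system \eqref{Ui} is the direct sum of its components of fixed multidegree in the $z_j$. The component of multidegree $(1,\dots,1)$ has the basis $z_{w^{-1}(1)}\ot\dots\ot z_{w^{-1}(n)}$, $w\in\Ss_n$, and exchanging the factors $i,i+1$ replaces $w$ by $v_iw$. So this component is $C_n$. It is exact because the classical Koszul complex $\bigwedge^\bullet W\ot A$ of a polynomial ring is exact in positive degrees.
\end{proof}

Concretely, $K_p(C_n)$ has a basis indexed by the $p$-element subsets of $\{1,\dots,n\}$, and up to signs $K(C_n)$ is the augmented chain complex of a simplex.

\subsection{Hecke algebras}\label{hecke}

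We use the following standard facts \cite{DJ1,DJ2}. The Hecke algebra $\HH=\HH_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=(q-1)T_i+q$. It has a basis $T_w$, $w\in\Ss_n$, in which the identity permutation corresponds to $1$ and
\[
T_iT_w=T_{v_iw}\ \text{ if }l(v_iw)>l(w),\qquad
T_wT_i=T_{wv_i}\ \text{ if }l(wv_i)>l(w),
\]
where $l$ is the length. Under \eqref{hyp} the $T_w$ are invertible and $\HH$ is semisimple.

We regard any $\HH$-bimodule $M$ as a system, with
\[
U_i=[T_i,M]=\{T_im-mT_i\mid m\in M\}.
\]
A direct sum of bimodules is then a direct sum of systems.

Letting $T_i$ act as $R_i$ and $\bar R_i$ makes $V^{\ot n}$ and $\bar V^{\ot n}$ left $\HH$-modules. Hence
\begin{equation}\label{bimod}
W^{\ot n}=\Hom(\bar V^{\ot n},V^{\ot n})=V^{\ot n}\ot(\bar V^{\ot n})^*
\end{equation}
is a bimodule. Its subspaces $[T_i,W^{\ot n}]$ are exactly the subspaces \eqref{Ui} for $A(R,\bar R)$.

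\section{The matrix bialgebra of a Hecke operator}

In 2.1 we determine the system of a bimodule $\HH\ot X$. The Koszul property follows in 2.2. In 2.3, which is independent of 2.1 and 2.2, we compute the Poincar\'e series.

\subsection{Commutators in a free module}

Let $X$ be a right $\HH$-module. Then $\HH\ot X$ is a bimodule, with $\HH$ acting from the left on the first factor and from the right on the second. The next lemma is a form of Kato's observation \cite{Kat}.

\begin{lem}\label{key}
The linear map
\[
\theta:k\Ss_n\ot X\to\HH\ot X,\qquad w\ot x\mapsto T_w\ot xT_w^{-1},
\]
is bijective and carries $(v_i-1)k\Ss_n\ot X$ onto $[T_i,\HH\ot X]$ for every $i$. Thus the system $\HH\ot X$ is isomorphic to a direct sum of $\dim X$ copies of $C_n$.
\end{lem}

\begin{proof}
The map is bijective because the $T_w$ form a basis and are invertible. Fix $i$, write $v=v_i$ and $T=T_i$, and put
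\[
D=\{w\mid l(vw)>l(w)\},\qquad N=\bigoplus_{w\in D}T_w\ot X .
\]
Then $NT=N$. Moreover $\Ss_n=D\sqcup vD$ and $T_{vw}=TT_w$ for $w\in D$, so $\HH\ot X=N\oplus TN$.

The elements $(v-1)w$ with $w\in D$ span $(v-1)k\Ss_n$. For such $w$ and $m=\theta(w\ot x)$ we have
\begin{equation}\label{conj}
\theta\bigl((v-1)w\ot x\bigr)=TmT^{-1}-m=[T,mT^{-1}].
\end{equation}
These $m$ span $N$, so $\theta$ carries $(v-1)k\Ss_n\ot X$ onto $[T,N]$.

It remains to see that $[T,TN]\subset[T,N]$. Since $T^2-(q-1)T$ is a scalar, for $m\in N$ we have
\[
0=[T^2-(q-1)T,\,m]=[T,\,Tm+mT-(q-1)m].
\]
Hence $[T,Tm]=[T,(q-1)m-mT]\in[T,N]$.
\end{proof}

\subsection{Exactness of the Koszul complex}

\begin{thm}\label{koszul}
Assume \eqref{hyp}. Then $A(R,\bar R)$ is Koszul for any two Hecke operators $R,\bar R$. In particular $S$, $\Lambda$ and $E$ are Koszul.
\end{thm}

\begin{proof}
Fix $n\ge1$ and put $X=(\bar V^{\ot n})^*$. Since $\HH$ is semisimple, the left module $V^{\ot n}$ is a direct summand of a free module $\HH^{\oplus r}$. By \eqref{bimod}, the bimodule $W^{\ot n}$ is then a direct summand of $(\HH\ot X)^{\oplus r}$. By Lemma \ref{key}, the system $W^{\ot n}$ is a direct summand of a sum of copies of $C_n$. It is therefore exact by Lemma \ref{classical}.
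\end{proof}

\begin{rem}
Lemma \ref{key} also gives the equality $B_n=\im\Phi_n$, proved in \cite[Theorem 2.6]{H1} for transcendental $q$. Up to a nonzero scalar,
\[
\Phi_n(m)=\sum_w(-1)^{l(w)}T_wmT_w^{-1},
\]
which makes sense in every bimodule. Pairing $w$ with $v_iw$ shows that $\im\Phi_n\subset\bigcap_iU_i$. As above, it suffices to prove the reverse inclusion in $\HH\ot X$. The intersection of the subspaces $(v_i-1)k\Ss_n$ is spanned by $a=\sum_w(-1)^{l(w)}w$, so there $\bigcap_iU_i=\theta(a\ot X)=\Phi_n(1\ot X)$.
\end{rem}

\subsection{The Poincar\'e series}

As in \cite{H2,S2}, we reduce the computation to Cauchy's identity. The description of the simple $\HH$-modules used there is replaced by the classical argument that an element of norm one is, up to sign, a simple module (compare \cite[I.7]{Mac}).

Let $\Sym=\bigoplus_n\Sym_n$ be the ring of symmetric functions over $\mathbb Z$. Write $h_m$ for the complete functions, $h_\la=h_{\la_1}h_{\la_2}\cdots$, $s_\la$ for the Schur functions and $\pi_m$ for the power sums. Let $\Ss_\la\subset\Ss_n$ be the Young subgroup of a partition $\la\vdash n$. We need the following facts from \cite[I.2--I.4, I.7]{Mac}.
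\begin{itemize}
\item[(a)] $\Sym$ is the polynomial ring in $h_1,h_2,\dots$, and the $s_\la$ with $\la\vdash n$ form an orthonormal $\mathbb Z$-basis of $\Sym_n$.
\item[(b)] $\langle h_\la,h_\mu\rangle$ is the scalar product of the permutation characters on $\Ss_n/\Ss_\la$ and $\Ss_n/\Ss_\mu$, that is, the number of double cosets $\Ss_\la w\Ss_\mu$.
\item[(c)] With $h(t)=\sum_{m\ge0}h_mt^m$, one has
\[
\frac{h'(t)}{h(t)}=\sum_{m\ge0}\pi_{m+1}t^m,\qquad
\sum_\la s_\la\ot s_\la\,t^{|\la|}=\exp\sum_{m\ge1}\pi_m\ot\pi_m\frac{t^m}{m}.
\]
\end{itemize}

For left $\HH$-modules put $\langle Y,Z\rangle=\dim\Hom_\HH(Y,Z)$. By semisimplicity this defines a symmetric bilinear form on the Grothendieck group $G_n$ of $\HH$. The simple modules form an orthogonal basis, and their norms $\langle L,L\rangle$ are positive integers.

For $f\in W^{\ot n}$ and $g\in\Hom(V^{\ot n},\bar V^{\ot n})$ we have $\tr(g[T_i,f])=-\tr([T_i,g]f)$. So the trace pairing identifies the dual of $A_n=W^{\ot n}/\sum_iU_i$ with $\Hom_\HH(V^{\ot n},\bar V^{\ot n})$, and
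\begin{equation}\label{dimA}
\dim A(R,\bar R)_n=\langle V^{\ot n},\bar V^{\ot n}\rangle .
\end{equation}

For $\la\vdash n$ put $x_\la=c_\la^{-1}\sum_{w\in\Ss_\la}T_w$, where $c_\la=\sum_{w\in\Ss_\la}q^{l(w)}=\prod_j[\la_j]_q!\ne0$. Pairing $w$ with $v_iw$ or $wv_i$ gives $T_ix_\la=x_\la T_i=qx_\la$ for $v_i\in\Ss_\la$. Hence $x_\la$ is idempotent, and $\langle\HH x_\la,Y\rangle=\dim x_\la Y$.

\begin{lem}\label{gram}
For partitions $\la,\mu$ of $n$,
\[
\langle\HH x_\la,V^{\ot n}\rangle=\prod_j\dim S_{\la_j},\qquad
\langle\HH x_\la,\HH x_\mu\rangle=\langle h_\la,h_\mu\rangle .
\]
\end{lem}

\begin{proof}
The element $x_\la$ kills the subspace $\sum_{v_i\in\Ss_\la}(T_i-q)V^{\ot n}$ and acts as the identity modulo it. So $x_\la V^{\ot n}$ is isomorphic to the quotient by this subspace, which is $S_{\la_1}\ot S_{\la_2}\ot\cdots$.

The elements $x_\la T_wx_\mu$ span $x_\la\HH x_\mu$. Replacing $w$ by $v_iw$ with $v_i\in\Ss_\la$, or by $wv_j$ with $v_j\in\Ss_\mu$, multiplies such an element by $q^{\pm1}$. So it is enough to take one $w$ from each double coset. The element $x_\la T_wx_\mu$ is a combination of the $T_u$ with $u\in\Ss_\la w\Ss_\mu$. It is nonzero, because the character $T_i\mapsto q$ of $\HH$ sends it to $q^{l(w)}$. The chosen elements thus form a basis, and (b) applies.
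\end{proof}

Let $\bar S$ be the symmetric algebra of $\bar R$, and define numbers $p_m,\bar p_m$ by
\[
\sum_{m\ge0}p_mt^m=\frac{P_S'(t)}{P_S(t)},\qquad
\sum_{m\ge0}\bar p_mt^m=\frac{P_{\bar S}'(t)}{P_{\bar S}(t)} .
\]
In particular $p_0=\dim V$.

\begin{thm}\label{series}
Assume \eqref{hyp}. Then, in $\mathbb Q[[t]]$,
\[
P_{A(R,\bar R)}(t)=\exp\sum_{m\ge0}p_m\bar p_m\frac{t^{m+1}}{m+1},
\qquad
P_E(t)=\exp\int_0^t\sum_{m\ge0}p_m^2u^m\,du .
\]
Moreover $\dim E_n$ is a polynomial in $\dim S_1,\dots,\dim S_n$ with integer coefficients independent of $q$ and $R$.
\end{thm}

\begin{proof}
By Lemma \ref{gram}, the additive map $\iota:\Sym_n\to G_n$ with $\iota(h_\la)=[\HH x_\la]$ preserves scalar products. Each $\iota(s_\la)$ therefore has norm one, so it is a simple module up to sign. Every simple module arises in this way, since it occurs in $[\HH]=\iota(h_1^n)$, which is a combination of the $\iota(s_\la)$. Hence the $\iota(s_\la)$ form an orthonormal basis of $G_n$.

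Let $\varphi,\bar\varphi:\Sym\to\mathbb Z$ be the ring homomorphisms with $\varphi(h_m)=\dim S_m$ and $\bar\varphi(h_m)=\dim\bar S_m$. By Lemma \ref{gram}, the equality $\langle\iota(f),V^{\ot n}\rangle=\varphi(f)$ holds for $f=h_\la$, and so for all $f\in\Sym_n$. The same is true for $\bar V$ and $\bar\varphi$. Expanding \eqref{dimA} in the orthonormal basis gives
\[
\dim A(R,\bar R)_n=\sum_{\la\vdash n}\varphi(s_\la)\bar\varphi(s_\la).
\]
For $\bar R=R$ this proves the last assertion. The first identity in (c) gives $\varphi(\pi_{m+1})=p_m$ and $\bar\varphi(\pi_{m+1})=\bar p_m$. Applying $\varphi\ot\bar\varphi$ to the second gives the formula for $P_{A(R,\bar R)}$, and the case $\bar R=R$ is the formula for $P_E$.
\end{proof}

\end{document}
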